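\documentclass[letterpaper,12pt]{amsart}
\title[The complexity of symmetric ideals]{The complexity of symmetric ideals \\ in infinite dimensional polynomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{pr}[thm]{Problem}
\newtheorem{ques}[thm]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\st}[1]{\mathsf{#1}}
\newcommand{\orc}[1]{\xrightarrow{\ \mathsf{#1}\ }}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\begin{abstract}
Ideals in the entries of an $r\times\infty$ matrix that are stable under column permutations are finitely generated up to symmetry, and membership in them is decidable. We show that this problem has no primitive recursive algorithm. There is also no primitive recursive bound on the degrees in a monoidal Gr\"obner basis, or on the point where a chain of kernels stabilizes. For binomial ideals we prove a matching upper bound: membership is Ackermann-complete, and it is primitive recursive for each fixed $r$. This is the analogue, up to symmetry, of the theorem of Mayr and Meyer.
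\end{abstract}

\maketitle

\section{Introduction}

The cost of Hilbert's basis theorem in finitely many variables is well understood. Dickson's lemma by itself gives only bounds that grow like the Ackermann function. The true bounds for ideal membership are doubly exponential, by work of Hermann \cite{Hermann}, and the binomial ideals of Mayr and Meyer \cite{MM} show that this cannot be improved. In infinitely many variables, finiteness up to symmetry is proved with Higman's lemma, which gives even worse bounds. It is natural to hope that these bounds are again an artifact of the proof.

We show that Ackermannian growth is unavoidable, and for binomial ideals we determine its rate. Let $\K$ be a field, let $\PP=\{1,2,\ldots\}$, and let $R=\K[X_{[r]\times\PP}]$ be the polynomial ring in the entries of a matrix with $r$ rows. The symmetric group $\Sy_\PP$ acts by permuting columns. Write $R_n$ for the subring in the first $n$ columns. Define
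\[
A_0(x)=x+2,\qquad A_{k+1}(x)=\underbrace{A_k\circ\cdots\circ A_k}_{x\text{ times}}(x).
\]
Thus $A_1(x)=3x$, $A_2(x)=3^xx$, and $A_3$ is a tower of exponentials. Every primitive recursive function is eventually dominated by some $A_k$.

A polynomial in a few columns may lie in a symmetric ideal only because of generators that involve many more. Let $\nu_r(s)$ be the least $n\geq s$ with the following property: if $F\subseteq R$ is an $\Sy_\PP$-stable set of binomials of degree at most $s$, and $f\in\langle F\rangle\cap R_s$ has degree at most $s$, then $f\in\langle F\cap R_n\rangle$.

\begin{thm}\label{thm:main}
There is an absolute constant $c$ such that, for every $r\geq c$ and all sufficiently large $s$,
\[
A_{\lfloor r/c\rfloor}(s)\ \leq\ \nu_r(s)\ \leq\ A_{r+c}(s).
\]
The upper bound holds for every $r$ and every $s\geq\max(r,2)$.
\end{thm}

Here a binomial is a polynomial with at most two terms. The lower bound uses only \emph{pure} binomials, that is, differences of monomials. In the language of algebraic statistics, it says that a symmetric set of moves may connect two small tables only after an Ackermannian number of empty columns has been added.

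Following \cite{Schmitz}, the class \textsc{Ackermann} consists of the problems decidable in time $A_k(k)$, where $k$ is a primitive recursive function of the input length. Completeness is with respect to primitive recursive reductions.

\begin{thm}\label{thm:complete}
Over $\mathbb{Q}$ or a finite field, membership in $\Sy_\PP$-stable binomial ideals, given by orbit representatives of their generators, is \textsc{Ackermann}-complete. It is primitive recursive for each fixed $r$. Hardness holds already for pure binomials. In particular, membership in $\Sy_\PP$-stable ideals is not primitive recursive.
\end{thm}

Finite generation of symmetric ideals is due to Cohen \cite{Cohen67,Cohen87}, Aschenbrenner and Hillar \cite{AH07}, and Hillar and Sullivant \cite{HS}. The last paper asks for effective versions, and in particular for bounds on the stabilization of a chain of kernels \cite[Question 5.1]{HS}. Equivariant Buchberger algorithms are given in \cite{Cohen87,AH08,BD,HKL,GL}. They prove decidability. We know of no earlier lower bound beyond the exponential space bound inherited from \cite{MM}.

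Symmetric pure binomial ideals are also studied as reversible Petri nets with unordered data, for which reachability is known to be decidable \cite{GL,KL}. Theorem \ref{thm:complete} determines its complexity. For nets that need not be reversible, the covering problem is Ackermann-hard \cite{LT}, and the upper bounds in \cite{HLLLST,LS} lie beyond the class \textsc{Ackermann}. Hardness for such nets does not carry over to ideals, where every move can also be run backwards.

Section \ref{sec:upper} proves the upper bound. Its main result, Theorem \ref{thm:cover}, bounds the length of covering paths. The proof combines Rackoff's induction \cite{Rackoff} with a descent on the column types that occur abundantly, an idea close to one of Lazi\'c and Schmitz \cite{LS}. Reversibility makes each step of this descent elementary.

Section \ref{sec:lower} proves the lower bound. As in \cite{Lipton,MM}, we build large counters with exact zero tests. The new ingredient is a way of running an unbounded number of copies of one system of moves in a fixed set of rows. In Section \ref{sec:apps} we deduce Theorem \ref{thm:complete} and give Ackermannian lower bounds for Gr\"obner bases and chains of kernels (Theorem \ref{thm:kernels}).

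Our upper bound is proved only for binomial ideals. Section \ref{sec:further} discusses what this leaves open.

\section{Bounds for Symmetric Binomial Ideals}\label{sec:upper}

In this section we translate membership into a question about paths and then bound the number of columns that a path needs. We identify a monomial with its table of exponents, so that each column is a vector in $\N^r$.

\begin{defn}[Moves and paths]
A binomial $u-\lambda v\in F$ with $\lambda\neq0$ gives a \emph{move} $u\leftrightarrow v$. A \emph{step} replaces a monomial $uw$ by $vw$, with \emph{multiplier} $\lambda$, or replaces $vw$ by $uw$, with multiplier $\lambda^{-1}$. It \emph{involves} the columns that occur in $u$ or $v$. A \emph{path} is a sequence of steps, and its multiplier is the product of theirs. Two monomials are \emph{joined} if there is a path between them.
\end{defn}

A path from $u$ to $v$ with multiplier $\lambda$ that stays in the first $n$ columns shows that $u-\lambda v\in\langle F\cap R_n\rangle$. We use the standard description of a binomial quotient (see \cite{ES}). Call a monomial $u$ \emph{null} if it is joined to a multiple of a monomial generator, or if some path from $u$ to itself has multiplier different from $1$. Null monomials vanish in $R/\langle F\rangle$, and a set of representatives of the other classes of joined monomials is a basis. This holds because $\langle F\rangle$ is spanned by the monomial multiples of $F$, each of which is supported on one class. In particular, if $F$ consists of pure binomials, then $f\in\langle F\rangle$ if and only if its coefficients sum to zero on each class.

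\begin{ex}
Call the rows $x,y,z$, and take the moves $x_i\leftrightarrow y_iy_j$ and $y_iy_j\leftrightarrow z_i$ for $i\neq j$. Then $x_1-z_1\in\langle F\rangle$, although $F\cap R_1$ is empty. \qed
\end{ex}

Fix $g\geq0$. Call the first $g$ columns \emph{pinned}, and let $G\subseteq\Sy_\PP$ be the group that fixes them. Fix a $G$-stable set of moves whose sides have degree at most $s$, and a monomial $t$ of degree at most $s$, where $s\geq\max(r,g,2)$. Let $J_\ell$ be the set of monomials from which a path of length at most $\ell$ leads to a multiple of a $G$-translate of $t$. Put $J=\bigcup_\ell J_\ell$. Following a path backwards shows that $J_\ell$ is the set of multiples of its elements of degree at most $s(\ell+1)$.

\begin{thm}[Short covering paths]\label{thm:cover}
There is an absolute constant $c_1$ such that $J=J_\ell$ for $\ell=A_{r+c_1}(s)$.
\end{thm}

The proof is a descent on downward closed sets $D\subseteq\N^r$, which we call \emph{downsets}. Say that $D$ has \emph{height at most $b$} if membership of $\tau$ in $D$ depends only on the entrywise minimum $\min(\tau,b)$. The same test then defines a downset $\overline D\subseteq(\N\cup\{\omega\})^r$, where $\omega$ exceeds every integer. Every element of $\overline D$ lies below a maximal one.

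Call $\tau\in\overline D$ \emph{standard} if replacing any one finite entry by $\omega$ takes it out of $\overline D$. These are the standard pairs of \cite{STV}. Let $n_j$ be the number of standard vectors with exactly $j$ entries $\omega$, and define the \emph{rank}
\[
\rk D=(n_r,\ldots,n_0)\in\N^{r+1}.
\]
Ranks are ordered lexicographically. The finite entries of a standard vector are less than $b$, so $n_j\leq(b+1)^r$.

\begin{lemma}\label{lem:rank}
If $D'\subsetneq D$, then $\rk D'<\rk D$.
\end{lemma}

\begin{proof}
Choose $\tau\in\overline D\setminus\overline{D'}$ with the largest number $j$ of entries $\omega$. The two downsets contain the same vectors with more than $j$ entries $\omega$. Hence their ranks agree in positions above $j$, and a standard vector of $D'$ with $j$ entries $\omega$ is standard for $D$. The vector $\tau$ is also standard for $D$, since otherwise it would lie below an element of $\overline{D'}$.
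\end{proof}

\begin{defn}
A monomial is \emph{$(b,\alpha)$-thin} if some downset of height at most $b$ and rank at most $\alpha$ contains all but at most $b$ of its unpinned columns.
\end{defn}

We call a quantity \emph{elementary} if it is bounded by a tower of exponentials of fixed height in $s+\ell+b$.

\begin{prop}\label{prop:descent}
Suppose that every monomial in $J\setminus J_\ell$ is $(b,\alpha)$-thin. Then, for some elementary $B$, every monomial in $J\setminus J_B$ is $(B,\beta)$-thin for some $\beta<\alpha$.
\end{prop}

Assume the hypothesis of the proposition, and fix a downset $D$ of height at most $b$ and rank exactly $\alpha$. We first study tables with an unlimited supply of columns from $D$.

A \emph{$D$-table} assigns a vector in $(\N\cup\{\omega\})^r$ to every column, so that all but finitely many columns lie in $\overline D$ and every element of $\overline D$ occurs infinitely often. A column is \emph{exceptional} if it is pinned or lies outside $\overline D$. Up to $G$, a $D$-table is determined by its exceptional columns. Moves act on $D$-tables, with $\omega\pm1=\omega$.

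A $D$-table is \emph{live} if it dominates a monomial in $J$, and \emph{won} if it dominates a monomial in $J_\ell$. Steps preserve liveness because they are reversible. Increasing an entry also preserves it.

\begin{lemma}\label{lem:few}
A live $D$-table that is not won has at most $b+g$ exceptional columns.
\end{lemma}

\begin{proof}
Otherwise it dominates a monomial $w\in J\setminus J_\ell$ that has $b+1$ unpinned columns outside $D$, and also $b+1$ unpinned columns equal to each vector of $D\cap[0,b]^r$. A downset $D'$ that witnesses the thinness of $w$ must contain $D$. By Lemma \ref{lem:rank} it equals $D$. But too many columns of $w$ lie outside $D$.
\end{proof}

\begin{lemma}\label{lem:win}
There is an elementary $\Lambda$ such that every live $D$-table reaches a won table in at most $\Lambda$ steps.
\end{lemma}

\begin{proof}
Call a step \emph{greedy} if every non-exceptional column that it involves is maximal in $\overline D$. Raising a non-exceptional column to a maximal vector does not change the table up to $G$. So every live table has a greedy path to a won table.

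We give each exceptional column a \emph{label}, which is a set of rows containing all rows where the column is finite. A non-exceptional column involved in a step receives as its label the set of rows where it is finite just before the step. A column keeps its label while it remains exceptional. A \emph{crossing} is a step after which some involved column is non-exceptional and has an entry at least $b$ in a row of its label.

We claim that from every live labelled table, some greedy path of elementary length ends with a won table or a crossing. Call an entry $\omega$ of an exceptional column \emph{promoted} if its row is in the label. We use descending induction on the number $j$ of promoted entries. If $j>r(b+g)$, the table is won by Lemma \ref{lem:few}.

Suppose that length $\lambda$ suffices with more than $j$ promoted entries. Take a table with $j$ of them and a shortest path of the required kind. Before its last step the number of promoted entries is constant, because a column with such an entry stops being exceptional only at a crossing. Put
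\[
C=s\lambda+s(\ell+1)+b,\qquad K=\bigl(2^r(C+1)^r+1\bigr)^{b+g}.
\]
Up to $G$, there are at most $K$ live labelled tables that are not won and whose exceptional columns have all finite entries less than $C$. None is repeated on a shortest path. So within $K$ steps the path either ends or reaches a table with a finite entry at least $C$ in an exceptional column.

In the second case, replace that entry by $\omega$. This promotes it, so induction gives a suitable path of length at most $\lambda$. Now perform the same steps without the replacement. The entry stays at least $s(\ell+1)+b$. Hence the steps are legal, the same columns are exceptional, and the path again ends with a won table or a crossing. Thus length $K+\lambda$ suffices. The induction has at most $r(b+g)+1$ stages, each polynomial of degree at most $r(b+g)$ in $\lambda$. So the final bound $\lambda_0$ is elementary, which proves the claim.

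Now let $T$ be live, and label each exceptional column by its finite rows. Take the path given by the claim. Since every vector of $\overline D$ occurs infinitely often, we may assume that a non-exceptional column involved in a step has not been involved before.

Suppose that the path ends at a table $T'$ with a crossing in row $p$ of column $i$. Replacing this entry of $T'$ by $\omega$ leaves the column in $\overline D$, so it does not change $T'$ up to $G$. Run the path backwards from the modified table. We arrive at the table $T^+$ obtained from $T$ by replacing the same entry, which is finite in $T$, by $\omega$. If column $i$ is exceptional in $T$, it has gained an entry $\omega$. If not, it is maximal in $\overline D$, so it is exceptional in $T^+$.

Thus in at most $2\lambda_0$ steps we either win or increase the number of exceptional columns plus the number of entries $\omega$ in them. By Lemma \ref{lem:few}, this sum is at most $(r+1)(b+g)$ until we win.
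\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:descent}]
The bound $\Lambda$ does not depend on $D$. Put $B'=s(\ell+\Lambda+1)$ and $B=B'+b$. Let $w\in J\setminus J_B$, and let $D$ witness that $w$ is $(b,\alpha)$-thin. We may assume that $\rk D=\alpha$.

The $D$-table with the same exceptional columns as $w$ is live. By Lemma \ref{lem:win}, it dominates a monomial $w'\in J_{\ell+\Lambda}$, which we may take of degree at most $B'$. Outside the exceptional columns, $w'$ has at most $B'$ nonzero columns, all in $D\cap[0,B']^r$.

If every vector in $D\cap[0,B']^r$ were dominated by at least $B'$ non-exceptional columns of $w$, then a $G$-translate of $w'$ would divide $w$. This is impossible because $w\notin J_B$. So some such vector $\tau$ is dominated by fewer. Remove from $D$ all vectors that dominate $\tau$. The resulting downset has smaller rank and height at most $B$, and it contains all but at most $B$ unpinned columns of $w$.
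\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
Call $(x,\alpha)$ a \emph{stage} if $x\geq s$, the entries of $\alpha$ are less than $x$, and every monomial in $J\setminus J_x$ is $(x,\alpha)$-thin. The downset $\N^r$ shows that $(s,(1,0,\ldots,0))$ is a stage. By Proposition \ref{prop:descent} there is an absolute constant $e$ such that, unless $J=J_x$, a stage $(x,\alpha)$ is followed by a stage $(A_e(x),\beta)$ with $\beta<\alpha$.

We claim that from a stage $(x,\alpha)$ we reach one with first coordinate at most $A_{e+j}(x)$ at which either the process stops or the prefix $(\alpha_r,\ldots,\alpha_j)$ has decreased. This is clear for $j=0$. Since $\alpha_j<x$, at most $x$ decreases of this prefix force a decrease of $(\alpha_r,\ldots,\alpha_{j+1})$. So the claim for $j+1$ follows from the definition of $A_{e+j+1}$. For $j=r+1$ the prefix is empty, and the process has stopped.
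\end{proof}

We now pass from covering a monomial to reaching it exactly. The correction by a spare column in the next proof is similar to arguments for unordered data vectors in \cite{HLT}.

\begin{prop}\label{prop:narrow}
There is an absolute constant $c_2$ with the following property. Let $u$ and $v$ be monomials of degree at most $s$ in the pinned columns, joined by a path with multiplier $\lambda$. Then they are joined by a path with multiplier $\lambda$ in the first $A_{r+c_2}(s)$ columns.
\end{prop}

\begin{proof}
Put $\ell=A_{r+c_1}(s+1)$ and $b=s(\ell+1)$. It suffices to use a number of columns that is polynomial in $\ell$, since we may then rename them by $G$.

Let $\Omega$ be the set of variables $x$ such that $u$ is joined to a multiple of $ux$. This set is $G$-stable. By Theorem \ref{thm:cover}, for each $x\in\Omega$ there is a path of length at most $\ell$ from $u$ to some $uP_x$ with $x\mid P_x$. Composing these paths joins $u$ to $uP$ for every product $P$ of the $P_x$.

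Write $\bar w$ for the result of setting the variables in $\Omega$ equal to $1$, and do the same to the moves. We claim that $\deg\bar w\leq b$ whenever $w$ is joined to $u$. Apply Theorem \ref{thm:cover} to the new moves and the target $\bar u$. It gives $\bar w=w'w''$, where $\deg w'\leq b$ and $w'$ is joined to a multiple of $\bar u$. So $\bar u$ is joined to a multiple of $\bar uw''$. For a sufficiently large product $P$ as above, this path lifts to a path from $uP$ to a multiple of $uw''$. Hence every variable of $w''$ lies in $\Omega$, and so $w''=1$.

For the moment, allow negative exponents on the variables in $\Omega$. Consider the given path. An \emph{episode} of an unpinned column begins with a step that involves the column while it contains no variable outside $\Omega$. It ends as soon as the column again contains no such variable, possibly after that same step. An episode $\varepsilon$ changes its column by an integer vector $\delta_\varepsilon$ supported on $\Omega$. Since $u$ and $v$ have no unpinned variables, $\sum_\varepsilon\delta_\varepsilon=0$.

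At most $b+2s$ episodes are in progress at any step. So we can assign each episode to a column $i(\varepsilon)$, among $b+2s$ fixed unpinned columns, in such a way that overlapping episodes receive different columns. This gives a path with multiplier $\lambda$ from $u$ to $vM$, where
\[
M=\prod_\varepsilon x_{i(\varepsilon)}^{\delta_\varepsilon}
\]
and $x_i^\delta$ denotes the Laurent monomial with exponent vector $\delta$ in column $i$.

Let $*$ be one more column. Assigning a single episode $\varepsilon$ to $*$ instead gives a path with multiplier $\lambda$ from $u$ to $vM\eta_\varepsilon$, where $\eta_\varepsilon=x_*^{\delta_\varepsilon}x_{i(\varepsilon)}^{-\delta_\varepsilon}$. Comparing the two paths joins $u$ to $u\eta_\varepsilon$ with multiplier $1$. The product of all the $\eta_\varepsilon$ is $M^{-1}$. Therefore $u$ is joined to $uM^{-1}$, and then to $v$, with total multiplier $\lambda$ and within $g+b+2s+1$ columns.

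It remains to clear the negative exponents. Let $P$ be a high power of the product of the $P_x$, over all $x\in\Omega$ in these columns. We obtain an ordinary path from $uP$ to $vP$ with multiplier $\lambda$. We also have a path from $u$ to $uP$, with some multiplier $\kappa$, that uses polynomially many columns. By Theorem \ref{thm:cover}, a path of length at most $\ell$ joins $v$ to a multiple $uw_0$ of $u$. Going from $v$ through $uw_0$ and $uPw_0$ to $vP$ also has multiplier $\kappa$. The route through $u,\ uP,\ vP,\ v$ is the required path.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
Pin the first $s$ columns. By the description of $R/\langle F\rangle$, the polynomial $f$ is a linear combination of null monomials of $f$ and of binomials $u-\lambda v$, where $u$ and $v$ are monomials of $f$ joined with multiplier $\lambda$. Proposition \ref{prop:narrow} handles these binomials, and also the null monomials that lie on a closed path with multiplier different from $1$. Theorem \ref{thm:cover} handles those that are joined to a multiple of a monomial generator.
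\end{proof}

\section{Examples with Ackermannian Growth}\label{sec:lower}

In this section we construct the ideals for the lower bound. There are two obstacles. Every move can be run backwards, and no move can test that a variable is absent. In particular, no move can ask for an unused column. It is convenient to begin with systems that have access to one exact counter.

\begin{defn}[Programs]
A \emph{program} has finitely many \emph{states}, finitely many \emph{scalar} variables, and finitely many \emph{rows}. A row $x$ has one variable $x_i$ in each column $i$. The program also has an \emph{oracle} of some \emph{capacity} $N$, which holds a value in $\{0,\ldots,N\}$. A \emph{configuration} consists of a state, a monomial, and an oracle value.

There are finitely many rules, independent of $N$, and each may be used in both directions. An \emph{ordinary rule} $q\,u\leftrightarrow q'v$ changes the state from $q$ to $q'$ and applies a column permutation of the move $u\leftrightarrow v$. The \emph{oracle rules} are
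\[
q\orc{step}q',\qquad q\orc{zero}q',\qquad q\orc{max}q'.
\]
The first joins $(q,j)$ to $(q',j+1)$ for $j<N$. The second joins $(q,0)$ to $(q',0)$. The third joins $(q,N)$ to $(q',N)$. They leave the monomial unchanged.
\end{defn}

We may attach a move to an oracle rule by inserting an intermediate state.

A program without oracle rules gives an $\Sy_\PP$-stable set of pure binomials, as follows. Number the states $1,\ldots,Q$, and encode state $q$ as $\alpha^q\beta^{Q-q}$ with two new scalars. No code divides another. Then turn every scalar $x$ into a row with the moves $x_i\leftrightarrow x_j$, and place the scalars of each rule in an extra column. Two configurations are joined if and only if the corresponding monomials are.

Our basic gadget visits every token of a given kind exactly once. Choose some scalars, or all variables of one row, and call them \emph{swept}. Each swept variable $a$ has a primed copy $a'$ and an \emph{effect} $\epsilon(a)$, which is a monomial in other variables. The \emph{sweep} from $q$ to $q'$ has two new states and the rules
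\[
q\orc{zero}q_1,\qquad q_1\orc{max}q_2,\qquad q_2\orc{zero}q',
\]
\[
q_1\,a\orc{step}q_1\,a'\epsilon(a),\qquad q_2\,a\orc{step}q_2\,a'.
\]
The loop at $q_1$ may also have a \emph{guard}: it may require further variables that the sweep never changes.

\begin{lemma}[Sweeps]\label{lem:sweep}
Consider configurations at $q$ and $q'$ with oracle value $0$, no primed variables, and total degree at most $N$ in the swept variables. The sweep joins $(q,w)$ to
\[
\Bigl(q',\ w\prod_a\epsilon(a)^{\deg_aw}\Bigr)
\]
if that degree is exactly $N$ and the guard holds for every swept variable of $w$. It joins such configurations to no others at $q$ or $q'$.
\end{lemma}

\begin{proof}
At $q_1$ and $q_2$, the oracle value equals the degree in the primed variables, and $\deg_a+\deg_{a'}$ is constant for each $a$. At $q_1$, the monomial in the remaining variables, divided by the effects of the primed tokens, is also constant. So the sweep can be left only when nothing is primed, and the rule between $q_1$ and $q_2$ can be used only when $N$ tokens are primed. Each of these tokens passes the guard on the way to or from $q$.
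\end{proof}

A \emph{register} with value $i$ is a pair of scalars with exponents $i$ and $N-i$. An ordinary rule raises or lowers its value. Sweeping only the second scalar tests that $i=0$, and sweeping only the first tests that $i=N$.

We now reserve four \emph{shared} rows $m,m',p,e$. The row $m$ marks the columns in use, and $e$ marks those that are still free. For a finite set $Z\subseteq\PP$, an \emph{$(N,Z)$-pool} is a monomial
\[
\prod_{i\in S}m_i\prod_{i\in S\setminus Z}e_i,\qquad Z\subseteq S,\quad |S|=N.
\]
All other variables are \emph{private}. They include a row $o$, which marks the columns that the program owns. A \emph{memory} $\mu$ is a monomial in the private variables together with an oracle value. Write $O(\mu)$ for the set of columns that contain $o$. The \emph{empty} memory has monomial $1$ and value $0$.

A rule is \emph{tidy} if, on each of its sides, every column that contains a private variable contains $o$. Finally, we single out eight states, called \emph{ports}:
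\[
\st{begin},\quad\st{end},\quad\st{step}^\pm,\quad\st{zero}^\pm,\quad\st{max}^\pm.
\]

\begin{defn}[Amplifiers]\label{def:amp}
A program with tidy rules is an \emph{amplifier of level $k$} if the following holds whenever $N\geq2$ and $N-|Z|\geq k$. Put $N'=A_k(N)$. There is a set of \emph{ready} memories $\mu$, each with $|O(\mu)|\leq N'-N-2$ and with a value $\val\mu\in\{0,\ldots,N'\}$, such that:
\begin{enumerate}
\item Consider the configurations at $\st{begin}$ with an $(N,Z)$-pool and empty memory, and those at $\st{end}$ with an $(N',Z\cup O(\mu))$-pool and a ready memory $\mu$ of value $0$. Each configuration of one kind is joined to one of the other kind. They are joined to no other configuration at a port.
\item Let $\st{op}$ be $\st{step}$, $\st{zero}$ or $\st{max}$. Start at $\st{op}^-$ or $\st{op}^+$ with a ready memory and any monomial in the shared rows. No path changes the shared rows or the owned columns. Every port configuration reached is at $\st{op}^\pm$ and has a ready memory. The pairs (port, value) reached are exactly the initial pair and the pair, if any, joined to it by $\st{op}^-\orc{op}\st{op}^+$ for an oracle of capacity $N'$.
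\item In every configuration reached in (1) or (2), private row variables occur only in owned columns, $o$ has exponent at most $1$, and no column of $Z$ is owned. In (1), at least $N$ columns contain $m$ or $m'$.
\end{enumerate}
\end{defn}

Thus an amplifier is set up by passing from $\st{begin}$ to $\st{end}$, and afterwards it acts as an oracle of capacity $N'$. A second program can \emph{call} it, as follows. In place of an oracle rule $\rho:q\orc{op}q'$, the caller records $\rho$ and passes control from $q$ to $\st{op}^-$, or from $q'$ to $\st{op}^+$. Reversing either of these rules returns control and erases the record.

\begin{lemma}[Substitution]\label{lem:subst}
Suppose that the amplifier has a ready memory and that the caller does not touch its private variables. Then the caller reaches the same configurations as it would with an oracle of capacity $N'$ whose value is that of the memory.
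\end{lemma}

\begin{proof}
Cut a path at the moments when the caller has control. By Definition \ref{def:amp}(2), each excursion into the amplifier ends with a ready memory. It either has no effect on the caller and the value, or has the effect of the recorded oracle rule. Conversely, every use of an oracle rule is realized by an excursion.
\end{proof}

\begin{lemma}\label{lem:zero}
There is an amplifier of level $0$.
\end{lemma}

\begin{proof}
Use two private scalars $h,\bar h$. The rules for setting up are
\[
\st{begin}\leftrightarrow q\,p_1p_2,\qquad
q'\,p_1p_2\leftrightarrow\st{end}\,m_1e_1m_2e_2\,\bar h^2,
\]
together with a sweep of the row $m$ from $q$ to $q'$. The sweep has no effect. Its guard for $m_i$ requires $p$ in two columns different from $i$. By Lemma \ref{lem:sweep}, it can be passed exactly when neither column containing $p$ is marked. So these rules add two free columns to the pool, or remove two. This gives (1).

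The ready memories are $h^d\bar h^{2-d}$ with oracle value $j$, where $d=0$ or $j=N$. Their value is $j+d$, and they own no columns. The remaining rules are
\begin{gather*}
\st{step}^-\bar h^2\orc{step}\st{step}^+\bar h^2,\qquad
\st{step}^-\bar h\orc{max}\st{step}^+h,\\
\st{zero}^-\orc{zero}\st{zero}^+,\qquad
\st{max}^-h^2\leftrightarrow\st{max}^+h^2.
\end{gather*}
They give (2), and (3) is clear.
\end{proof}

The next result is the main step of the construction.

\begin{prop}\label{prop:amp}
For every $k$ there is an amplifier of level $k$ with at most $8$ scalars and at most $14k+5$ rows. It is computable from $k$ in primitive recursive time.
\end{prop}

\begin{proof}
Let $P$ be such an amplifier of level $k$. We build a \emph{host} that, given an oracle of capacity $N$, runs $N$ copies of $P$. Copy $i$ calls copy $i-1$, and copy $1$ uses a register of the host as its oracle.

\smallskip
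\emph{Storage.} The host has two registers, the \emph{address} and the \emph{base}. With their primed copies these are its $8$ scalars. It has all rows of $P$ and at most $14$ new private rows: one for each scalar of $P$, two for state codes, and four rows $\sigma,\tau,z,w$.

Every column owned by copy $i$ carries the \emph{tag} $\sigma^i\tau^{N-i}$. No tag divides another. Copy $i$ also has a \emph{control column}, which contains $o$, the same tag, the scalars of the copy, and the code of its state. Besides the states of $P$, we provide codes for a state $\st{idle}$ and for a state $\st{wait}_\rho$ for each oracle rule $\rho$ of $P$.

An ordinary rule of $P$ becomes a tidy move on columns alone if we put its states and scalars in a new column that contains $o$ on both sides. We also include the variants in which this new column is identified with a column of the rule that does not mention $o$ on either side. These variants let a copy reach the shared variables in its own control column.

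\smallskip
\emph{Local moves.} To \emph{open} a column, the host performs three operations in sequence:
\begin{itemize}
\item apply $o_j\leftrightarrow o_jz_j$;
\item pass backwards through a sweep of the address register, with guard $o_jz_j$ and effects $\sigma_j$ and $\tau_j$ for its two scalars;
\item apply $o_jz_j\leftrightarrow o_jw_j$.
\end{itemize}
Only one column contains $z$. If the address is $i$, then Lemma \ref{lem:sweep} shows that this sequence can be completed exactly when the chosen column has tag $\sigma^i\tau^{N-i}$. It replaces that tag by $w$. The reverse sequence \emph{closes} a column.

To perform a tidy move $u\leftrightarrow v$ \emph{locally}, first open as many columns as contain $o$ in $u$. Then apply the move, with a factor $w_j$ added to every $o_j$ on both sides. Finally close as many columns as contain $o$ in $v$. All intermediate states are new.

At each intermediate state the number of open columns is fixed, and at both ends it is zero. So a path through this gadget either leaves by the end where it entered, with nothing changed, or applies the move once. In the second case all owned columns that the move mentions belong to the addressed copy. A column that acquires $o$ receives the tag of that copy, and a column that loses $o$ loses its tag.

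\smallskip
\emph{Control.} Besides its own ports, the host has a state $\st{run}$ and a state $[\pi]$ for each port $\pi$ of $P$. They are connected by the following sequences of operations, each with new intermediate states.
\begin{enumerate}
\item[(a)] From $\st{run}$ to $\st{run}$: perform an ordinary rule of $P$ locally.
\item[(b)] From $\st{run}$ to $[\pi]$: locally change the state code from $\pi$ to $\st{idle}$.
\item[(c)] For each oracle rule $\rho:q\orc{op}q'$ of $P$, from $\st{run}$ to $[\st{op}^-]$: locally change $q$ to $\st{wait}_\rho$, and lower the address by one. There is a similar sequence for $q'$ and $[\st{op}^+]$.
\item[(d)] From $[\st{op}^-]$ to $[\st{op}^+]$: test that the address is $0$, perform $\st{op}$ on the base register, and test again that the address is $0$.
\item[(e)] From $[\st{end}]$ to $[\st{begin}]$: raise the address by one, and locally replace a variable $e_j$ by $o_j$ times the code of $\st{idle}$ in column $j$.
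\item[(f)] From the host's port $\st{begin}$ to $[\st{end}]$: sweep the row $m$, with effect the product of the second scalars of the two registers, and then test that the address is $0$.
\item[(g)] From each other port $\pi$ of the host to $[\pi]$: test that the address is $N$.
\end{enumerate}
All rules are tidy. Sequence (f) creates both registers with value $0$, and sequence (e) creates the next copy. Between sequences, the host's own oracle has value $0$.

\smallskip
\emph{Verification.} Let $N-|Z|\geq k+1$. Put $N_0=N$ and $N_i=A_k(N_{i-1})$, so that $N_N=A_{k+1}(N)$. Let $Z_i$ consist of $Z$, the first $i$ control columns, and the columns owned by copies $1,\ldots,i-1$.

Say that the first $i$ copies are \emph{ready} if, for each $j\leq i$, copy $j$ is idle and has a ready memory for the parameters $(N_{j-1},Z_j)$. Here the oracle value of copy $j$ is the value of copy $j-1$, or of the base register if $j=1$. A ready copy has added at least two free columns to the pool, and its control column has used one. So if the first $i-1$ copies are ready, then $N_{i-1}-|Z_i|\geq k$ once the next control column is taken. Hence Definition \ref{def:amp} applies to copy $i$.

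Between sequences, the copies below the address are idle and all existing copies above it are waiting. Therefore (b) and (c) are exactly calls and returns in the sense of Lemma \ref{lem:subst}, and (d) answers the calls of copy $1$. By induction on $i$, if the first $i-1$ copies are ready, then they remain ready between calls, and copy $i$ behaves as $P$ does with an oracle of capacity $N_{i-1}$. Property (3) for $P$ shows that different copies never own the same column, and that a column is given up only when it has no other private variables. So the local moves always act as described above.

Declare a memory of the host ready if the address is $N$, all $N$ copies are ready and correctly tagged, no other private variables occur, and the host's oracle is at $0$. Its value is that of copy $N$. The number of owned columns is at most
\[
\sum_{i=1}^N(N_i-N_{i-1}-2+1)=N_N-2N\leq N_N-N-2.
\]
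Property (2) for the host follows from property (2) for copy $N$.

For property (1), consider the following configurations.
\begin{itemize}
\item At $[\st{end}]$ with address $i\geq0$: exactly $i$ copies exist and are ready, and the last one (or the base register, if $i=0$) has value $0$. The pool has size $N_i$, and its non-free columns are $Z$ and those owned by the host.
\item At $[\st{begin}]$ with address $i\geq1$: the result of applying (e) to a configuration of the first kind with address $i-1$.
\end{itemize}
By property (1) for copy $i$, running that copy passes between the two kinds with address $i$, in either direction, and reaches no other port of the copy. At $[\st{begin}]$ the memory of copy $i$ is empty. So reversing (e) frees a control column with no other private variables, and it leaves the previous copy with value $0$. Sequence (f) connects address $0$ to the host's $\st{begin}$, and (g) connects address $N$ to the host's $\st{end}$. No other port of the host can be reached, since copy $N$ is never called. This proves (1).

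Property (3) follows from the same property for the copies and from the description of local moves.
\end{proof}

To start the construction we need one small oracle. Fix $n\geq\max(k,3)$ and take two new scalars $a,\bar a$. Replace the three kinds of oracle rule by the moves $\bar a\leftrightarrow a$, $\ \bar a^n\leftrightarrow\bar a^n$ and $a^n\leftrightarrow a^n$. Put
\[
u_n=\bar a^n\,m_1e_1\cdots m_ne_n.
\]
Started at $\st{begin}\,u_n$, the amplifier of level $k$ now behaves as in Definition \ref{def:amp} with $N=n$ and $Z=\emptyset$. Call this program $P_{k,n}$. It has no oracle rules.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
Add to $P_{k,n}$ two states and the rules
\[
\st{start}\leftrightarrow\st{begin}\,u_n,\qquad
\st{end}\leftrightarrow\st{stop},\qquad
\st{stop}\,x\leftrightarrow\st{stop},
\]
where $x$ runs over all variables of the program. The corresponding binomials use $O(k)$ rows and have degree at most $3n+O_k(1)$.

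The difference of the codes of $\st{start}$ and $\st{stop}$, placed in column $1$, lies in their ideal. Every path between these codes reaches $\st{end}$. When it first does so, its pool has $A_k(n)$ columns. So the difference is not in $\langle F\cap R_j\rangle$ for any $j<A_k(n)$.

Take $n=\lfloor s/4\rfloor$. For $k\geq2$ and large $s$, the degrees are at most $s$ and $A_k(n)\geq A_{k-1}(s)$. Adding unused rows and enlarging $c$ gives the stated bound.
\end{proof}

\section{Applications to Algorithms and Chains of Kernels}\label{sec:apps}

We first use the two bounds to determine the complexity of membership.

\begin{proof}[Proof of Theorem \ref{thm:complete}]
Choose $s$ to bound $r$, the degrees, and the number of columns in the input. Theorem \ref{thm:main} reduces membership to the same problem in $rA_{r+c}(s)$ variables, which takes elementary time in that number \cite{Hermann,MM}. This gives both upper bounds.

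Now take a problem in \textsc{Ackermann}. Counter machines simulate Turing machines with elementary overhead. So from an instance we can compute, in primitive recursive time, an integer $k\geq3$ and a deterministic counter machine with the following behavior. Started with empty counters, it halts with the correct answer, and its counters never exceed $N'=A_k(k)$.

Write the machine as a program with one register for each counter, using sweeps for its zero tests. Let it call $P_{k,k}$ as its oracle, with one new scalar to record each calling rule. Add the rule $\st{start}\leftrightarrow\st{begin}\,u_k$. Connect $\st{end}$ to the initial state of the machine by a sweep of $m$ that creates all registers with value $0$. This sweep can be reversed only when the registers and the oracle have value $0$.

By Lemmas \ref{lem:sweep} and \ref{lem:subst}, the machine configurations joined to $\st{start}$ form the component of the initial configuration in the undirected graph of computations with counters at most $N'$. Each vertex of this graph has at most one successor, so a component contains at most one halting configuration. Hence the accepting state is reached if and only if the answer is yes.

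Finally, add rules that erase any variable in the accepting state. Then the codes of $\st{start}$ and of the accepting state are joined if and only if the answer is yes.
\end{proof}

Next we consider the two finiteness theorems of \cite{HS}. Let $\Pi$ be the monoid of increasing maps $\PP\to\PP$. Use the column-wise lexicographic order, in which variables in later columns are larger. A \emph{$\Pi$-Gr\"obner basis} of $I$ is a subset whose leading monomials, shifted by $\Pi$, generate the initial ideal of $I$. Every symmetric ideal has a finite one \cite[Theorem 3.1]{HS}.

For the second theorem, let $R'_j\subseteq R_j$ be the subring generated by a fixed set of rows, and let $L_j$ be the kernel of $R'_j\to R/I$. This is a chain of kernels in the sense of \cite[Section 5]{HS}. By \cite[Corollary 3.7]{HS} there is an $n_0$ such that the $\Sy_j$-orbit of $L_{n_0}$ generates $L_j$ for all $j>n_0$.

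\begin{thm}\label{thm:kernels}
Let $n\geq\max(k,3)$. For each of the following properties there is an $\Sy_\PP$-stable ideal $I$ with that property, which uses $O(k)$ rows and is generated by pure binomials of degree at most $3n+O_k(1)$.
\begin{enumerate}
\item Every $\Pi$-Gr\"obner basis of $I$ contains an element of degree at least $A_k(n)-1$.
\item For a set of three rows, the chain of kernels does not stabilize at any $n_0<A_k(n)$.
\end{enumerate}
The generators are computable from $k$ and $n$ in primitive recursive time. Hence neither quantity has a primitive recursive bound in terms of the input.
\end{thm}

\begin{proof}
Put $N'=A_k(n)$. Add to $P_{k,n}$ two scalars $\phi_1,\phi_2$, two rows $x,x'$, and an output variable $y$. Add the moves
\[
x_ix_j\leftrightarrow\phi_1\,\st{begin}\,u_n\quad(i\neq j),\qquad
x'_i\leftrightarrow\phi_2\,\st{begin}\,u_n,
\]
whose left sides contain no state code. Connect $\phi_1\,\st{end}$ to $\phi_2\,\st{end}$ by a sweep of $m$ that calls the amplifier as its oracle. For (1), let $y$ be a scalar and let the effect of $m_i$ be $y$. For (2), let $y$ be a row and let the effect of $m_i$ be $y_i$.

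Starting from $x_1x_2$, we can set up the amplifier, sweep, and take the amplifier down again. Consider the monomials without a state code that are joined to $x_1x_2$. By Definition \ref{def:amp} and Lemma \ref{lem:sweep}, they are the $x_ix_j$ and monomials $x'_iY$, where $Y$ has degree $N'$ in $y$. In case (2), $Y$ occupies $N'$ different columns. Every other monomial of the class has a state code and occupies at least three columns.

(1) Since scalars move freely, the class contains $x'_1y_1^{N'}$, which is smaller than $x_1x_2$. So $x_1x_2$ is the leading monomial of $w\cdot\pi g$ for some monomial $w$, some $\pi\in\Pi$, and some element $g$ of the basis. The coefficients of $w\cdot\pi g$ sum to zero on the class, so it contains a smaller monomial of the class. That monomial lies in the first two columns, and therefore has degree $N'+1$. Since $\deg w\leq2$, we get $\deg g\geq N'-1$.

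(2) Take the rows $x,x',y$. Each $L_j$ is spanned by differences of joined monomials. If the chain stabilizes at $n_0$, then $x_1x_2$ is connected to some $x'_iY$ by such differences, each involving at most $n_0$ columns. The first step that leaves the monomials $x_ix_j$ creates a monomial $Y$ in $N'$ columns. Hence $n_0\geq N'$.
\end{proof}

This growth is caused by nilpotents. For radicals, a short linear algebra argument gives a singly exponential bound, with no binomial hypothesis.

\begin{prop}\label{prop:radical}
Let $F\subseteq R$ be an $\Sy_\PP$-stable set of polynomials, each of degree at most $s$ and involving at most $s$ columns. If $f\in R_s$ lies in the radical of $\langle F\rangle$, then it lies in the radical of $\langle F\cap R_n\rangle$ for $n=s+s\binom{r+s}{s}+1$.
\end{prop}

\begin{proof}
Otherwise there is a common zero $(p_1,\ldots,p_n)$ of $F\cap R_n$ over $\overline\K$ at which $f$ does not vanish. Let $v_i$ be the vector of all monomials of degree at most $s$ evaluated at $p_i$. Among the indices greater than $s$, successively remove sets $S_1,\ldots,S_s$, each indexing a basis for the span of the vectors that remain. Some index $j$ is left, and $v_j$ lies in the span of each of these sets.

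An element of $F$ is a multilinear function of the vectors $v_i$ of its columns. Evaluate it at $(p_1,\ldots,p_s,p_j,p_j,\ldots)$, and expand the different occurrences of $v_j$ using different sets $S_i$. The result is a linear combination of values of elements of $F\cap R_n$ at the original point, so it is zero. We have found a common zero of $F$ at which $f$ does not vanish, a contradiction.
\end{proof}

\section{Further Directions}\label{sec:further}

The lower bounds above apply to every algorithm for symmetric ideals. The upper bound depends on describing an ideal by paths, and we have not extended it to arbitrary generators. In finitely many variables, binomial ideals already have the worst possible complexity.

\begin{ques}
Is membership in arbitrary $\Sy_\PP$-stable ideals primitive recursive for each fixed $r$?
\end{ques}

Theorem \ref{thm:main} bounds a certificate for one given polynomial. It does not bound a whole Gr\"obner basis or the generators of a kernel.

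\begin{pr}
Find upper bounds that match Theorem \ref{thm:kernels}, at least for binomial ideals.
\end{pr}

The ideals in Theorem \ref{thm:kernels} are not claimed to be toric. For the toric chains of hierarchical models with one growing variable, explicit bounds are known \cite{SS,HoS}. Our results show that some hypothesis on the chain is needed in any primitive recursive answer to \cite[Question 5.1]{HS}.

Finally, the proof of Lemma \ref{lem:win} exchanges two columns, which is not allowed when only increasing maps act.

\begin{ques}
Is membership in $\Pi$-stable binomial ideals harder than \textsc{Ackermann}?
\end{ques}

\end{document}
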